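\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\QDer}{QDer}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
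\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[$C_\infty$-models in families and characteristic classes]{$C_\infty$-models in families and characteristic classes of fibrations with arbitrary monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Chern--Weil construction of Kajiura, Matsuyuki and Terashima to fibrations with any finite complex as fiber and any monodromy. If a finite covering of the fiber is nilpotent, the resulting homomorphism is an isomorphism onto the ring of all rational characteristic classes of fibrations. This fails for a four-dimensional solvmanifold.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct a Chern--Weil homomorphism for fiber bundles with arbitrary closed fiber and arbitrary monodromy, and we study when it gives all characteristic classes of fibrations. Kajiura, Matsuyuki and Terashima \cite{KMT}, following \cite{MT}, obtained characteristic classes of smooth bundles with a section from a Lie algebra $\QDer^+(H,m)$ attached to a minimal $C_\infty$-model of the fiber. They need one of two hypotheses: the monodromy is trivial on cohomology, or the fiber is formal and a certain module over the structure group splits. Their classes of positive degree vanish over a simply connected base. We replace their Maurer--Cartan $1$-form by a flat connection with components of all positive degrees, and we absorb the unipotent part of the monodromy into this connection.

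Let $X$ be a connected space with finite-dimensional rational homology. We define a dg Lie algebra $\fn$ of derivations of its minimal model, a reductive group $R$ acting on $\fn$, and a subgroup $\Gamma\subset R(\QQ)$. For every fibration $E\to B$ with fiber $X$ we obtain a natural ring homomorphism
\begin{equation}\label{main}
\chi_E:\bigoplus_{p,q}H^p\bigl(\Gamma;H^q_{CE}(\fn)\bigr)\longrightarrow H^\bullet(B;\QQ)
\end{equation}
(Theorem \ref{CW}). No section is needed, and nothing is assumed about the fundamental group, formality or the monodromy. For a smooth bundle the connection is computed by fiberwise Hodge theory (Theorem \ref{smooth}). Both homomorphisms of \cite{KMT} are special cases of the construction. It follows that they are fiber homotopy invariants and that the splitting hypothesis is unnecessary (Theorem \ref{compare}).

The construction can also be applied equivariantly to a finite characteristic covering of $X$. Our main result is Theorem \ref{iso}: \emph{if $X$ is a finite complex and this covering is nilpotent, then $\Gamma$ is arithmetic and the universal homomorphism is an isomorphism of rings}
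\begin{equation}\label{mainiso}
\bigoplus_{p,q}H^p\bigl(\Gamma;H^q_{CE}(\fn)\bigr)\cong H^\bullet(B\aut X;\QQ).
\end{equation}
Here $\aut X$ is the monoid of self-equivalences. The theorem applies to all virtually nilpotent finite complexes. These include complexes with finite fundamental group, infra-nilmanifolds and, by \cite{KPT}, closed manifolds of almost nonnegative sectional curvature. It does not extend to solvmanifolds: for one of dimension four, the homomorphism is neither injective nor surjective, whichever covering is used.

The closest earlier result is due to Berglund and Zeman \cite{BZ}, who proved a formula of the shape \eqref{mainiso} for simply connected $X$. See \cite{BS} for a relative version, also in the simply connected case. For nilpotent $X$, F\'elix, Fuentes and Murillo \cite{FFM} modeled the coverings of $B\aut X$ whose fundamental groups act nilpotently on the homology of $X$. Passing to a reductive quotient was suggested by Sullivan \cite[p.~314]{Su}, and we take the use of Levi subgroups and of semisimplicity from \cite{BZ}. The arithmetic part of our proof adapts the induction of Sullivan \cite{Su} and Wilkerson \cite{Wi}; see \cite{DDK,Tr,BKK} for non-nilpotent spaces.

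Our tool is a version over a base of Chen's formal homology connections \cite{Ch}. Matsuyuki \cite{Ma} studied the simplicial set of Chen's connections and obtained primary obstruction classes when the differential is invariant under the monodromy. For other uses of fiberwise models and flat superconnections, see \cite{BL,NS,Pr}.

The plan of the paper is the following. Section 2 proves existence and uniqueness of minimal models over a base. Section 3 defines $\fn$, $R$ and $\Gamma$. In Section 4 we construct \eqref{main}, express it by differential forms, and compare it with \cite{KMT}. Section 5 proves \eqref{mainiso}. Section 6 contains two examples. The first shows that $\QDer^+(H,m)$ must be enlarged for non-formal fibers, and the second is the solvmanifold.

\section{Homotopy theory of $C_\infty$-algebras over a base}

\subsection{Graded vector spaces and forms}
Gradings are cohomological. Spaces are simplicial sets, and a manifold is replaced by its smooth singular complex when necessary. Either $\kk=\QQ$ and $\Omega(K)$ is the algebra of polynomial forms on $K$, or $\kk=\RR$ and $\Omega(K)$ is the algebra of compatible smooth forms on the simplices of $K$. In both cases $\Omega(K)$ computes $H^\bullet(K;\kk)$, and restriction to a subcomplex is surjective. If $V=\varprojlim V_i$ with $V_i$ finite-dimensional, we put $A\hot V=\varprojlim A\otimes V_i$. Limits are taken degreewise.

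Let $F$ be a finite group and $W$ a finite-dimensional graded representation of $F$. On a first reading one may take $F=1$. Let $L=\prod_{j\ge1}L_j$ be the completed free Lie algebra on $W=L_1$. Its Lie algebra of continuous $F$-equivariant derivations is
\[\fd=\prod_{j\ge0}\fd_j,\qquad \fd_j=\Hom_F(W,L_{j+1}).\]
A bar denotes the \textbf{linear part}: the component in $W$ or in $\fd_0$, or the map induced on $W$ by an automorphism of $L$.

\subsection{Connections}
Let $\Omega$ be a nonnegatively graded commutative dg algebra. Let $A$ be a commutative dg $\Omega$-algebra, possibly without unit, with an $\Omega$-linear action of $F$. Consider the dg Lie algebra
\[\fg=(\Omega\hot\fd)\ltimes(A\hot L)^F,\]
whose differential $d$ comes from $\Omega$ and $A$. It is complete for the filtration
\[\fg_j=(\Omega\hot\fd_{\ge j})\oplus(A\hot L_{\ge j+1})^F,\qquad [\fg_i,\fg_j]\subset\fg_{i+j}.\]

\begin{defi}
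A \textbf{connection} over $(\Omega,A)$ is a Maurer--Cartan element of $\fg$, that is, a pair $(\theta,\omega)$ of degree $1$ with
\[d\theta+\tfrac12[\theta,\theta]=0,\qquad d\omega+\theta(\omega)+\tfrac12[\omega,\omega]=0.\]
\end{defi}

A pronilpotent element $\xi$ of degree $0$ acts on connections by the gauge transformation $e^\xi\cdot x=e^{\ad\xi}x-\frac{e^{\ad\xi}-1}{\ad\xi}\,d\xi$.

\begin{lem}\label{transfer}
Let $\iota\in(A\otimes W)^F$ be a cocycle of degree $1$ such that evaluation on $\iota$ is a quasi-isomorphism $\Omega\otimes W^*\to A[1]$. Then there is a connection congruent to $(0,\iota)$ modulo $\fg_1$. Any two are related by an element of $\exp(\fg_1^0)$.
\end{lem}

\begin{proof}
Let $x\equiv(0,\iota)$ modulo $\fg_1$. For $j\ge1$, the operator $d_x=d+[x,-]$ makes $\fg_j/\fg_{j+1}$ the mapping cone, up to shift, of
\[\Omega\otimes\Hom_F(W,L_{j+1})\to(A[1]\otimes L_{j+1})^F,\qquad \xi\mapsto\xi(\iota).\]
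Taking $F$-invariants is exact, so this cone is acyclic.

The curvature $dx+\frac12[x,x]$ lies in $\fg_1$. If it lies in $\fg_j$, it is a cocycle of $\fg_j/\fg_{j+1}$ by the Bianchi identity. Changing $x$ by an element of $\fg_j$, we can move it into $\fg_{j+1}$. These corrections converge to a connection.

If $x,x'$ are connections and $x'-x\in\fg_j$ with $j\geq1$, then $x'-x$ is a cocycle of $\fg_j/\fg_{j+1}$. Write it as $-d_x\xi$ with $\xi\in\fg_j^0$. Then $e^\xi\cdot x\equiv x'$ modulo $\fg_{j+1}$. The product of these transformations converges.
\end{proof}

\subsection{Chen connections}
Let $Y$ be an $F$-space, and place $H_q(Y;\kk)$ in degree $1-q$. A cocycle of degree $1$ in $(\Omega(Y)\otimes W)^F$ induces an $F$-map $H_\bullet(Y)\to W$.

\begin{defi}
A \textbf{Chen connection} on $Y$ is a connection $(\delta,\omega)$ over $(\kk,\Omega(Y))$ such that $\bar\delta=0$ and $\bar\omega$ induces an isomorphism $H_\bullet(Y)\to W$.
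\end{defi}

By transposition, $\delta$ is a minimal $C_\infty$-structure and $\omega$ is a $C_\infty$-quasi-isomorphism from it to $\Omega(Y)$; see \cite{GLS,Ma}.

\begin{lem}\label{chen}
Every $F$-isomorphism $H_\bullet(Y)\to W$ is induced by a Chen connection. If $(\delta,\omega)$ and $(\delta',\omega')$ induce the same one, then $\delta'=g\delta g^{-1}$ for an $F$-automorphism $g$ of $L$ with $\bar g=1$.
\end{lem}

\begin{proof}
An element $u\in(\Omega(Y)\otimes W)^F$ of degree $0$ gives a gauge transformation which changes $\bar\omega$ by $-du$. So we may assume $\bar\omega=\bar\omega'$, and Lemma \ref{transfer} gives both claims.
\end{proof}

\begin{rem}[Pointed case]\label{pointed}
Everything below has a pointed version. In it $F=1$, homology is reduced, maps preserve base points, fibrations have sections, and forms on total spaces vanish on the sections. The proofs are the same except at two places, which we indicate. This is the setting of \cite{KMT}.
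\end{rem}

\section{Automorphism groups and dg Lie algebras of derivations}

\subsection{Automorphisms of the model}
Let $X$ be a connected minimal Kan complex, so that $\aut X$ is a simplicial group. Let $Y\to X$ be the covering associated with a characteristic subgroup of finite index in $\pi_1X$, and let $F$ be its deck group. The choice $Y=X$ is always allowed. Assume that $W:=H_\bullet(Y;\kk)$ is finite-dimensional, and fix a Chen connection $(\delta,\omega_Y)$ inducing the identity of $W$.

Let $\cA$ be the simplicial group of lifts to $Y$ of automorphisms of $X$. The map $B\cA\to B\aut X$ has homotopy fiber $BF$, so
\begin{equation}\label{finite}
H^\bullet(B\aut X;\kk)\cong H^\bullet(B\cA;\kk).
\end{equation}
The group $\cE:=\pi_0\cA$ acts on $W$, and on $F$ by conjugation.

Let $G$ be the group of pairs $(g,\phi)$, where $g$ is a continuous automorphism of $(L,\delta)$, $\phi\in\Aut F$, and $gag^{-1}=\phi(a)$ on $L$ for all $a\in F$.

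\begin{lem}\label{image}
The image of $\cE$ in $\GL(W)\times\Aut F$ is contained in that of $G$.
\end{lem}

\begin{proof}
Let $f$ be a vertex of $\cA$, inducing $\phi$ on $F$, and extend $f_*$ to $L$. Then $(f_*^{-1}\delta f_*,\,f_*^{-1}f^*\omega_Y)$ is a Chen connection on the $F$-space $Y$ inducing the identity. By Lemma \ref{chen}, $f_*^{-1}\delta f_*=g\delta g^{-1}$ with $g$ equivariant and $\bar g=1$. Hence $(f_*g,\phi)\in G$.
\end{proof}

\subsection{Reductions}

\begin{defi}
A \textbf{reduction} for a subgroup $\cS\subset\cE$ consists of
\begin{itemize}
\item a finite filtration of $W$ by graded subspaces stable under $\cS$ and $F$;
\item a lift of the image $\Gamma$ of $\cS$ in $\GL(\gr W)\times\Aut F$ to an isomorphic subgroup of $G$ whose linear parts preserve the filtration.
\end{itemize}
\end{defi}

Given a reduction, let $\fp_0\subset\End_F(W)$ be spanned by the maps of negative degree and the maps of degree $0$ which strictly lower the filtration. It is a nilpotent associative algebra. Put $P=1+\fp_0^0$ and $\fp=\fp_0\oplus\fd_{\ge1}$, and define
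\[\fn:=\fd^{<0}\oplus\{\xi\in\fp^0;\ [\delta,\xi]=0\}.\]
With the differential $[\delta,-]$, this is the limit of the finite-dimensional nilpotent dg Lie algebras $\fn/(\fn\cap\fd_{\ge j})$. The group $\Gamma$ acts on it by conjugation. The group $N=\exp\fn^0$ consists of the $F$-automorphisms of $(L,\delta)$ with linear part in $P$.

We write $C^\bullet_{CE}(\fn)$ for the continuous Chevalley--Eilenberg algebra, which is the union of those of the quotients above. Maurer--Cartan elements of $\Omega\hot\fn$ are the same as dg algebra maps $C^\bullet_{CE}(\fn)\to\Omega$. We write $H^\bullet(\Gamma;C^\bullet_{CE}(\fn))$ for the hypercohomology of $\Gamma$.

\begin{prop}\label{levi}
The whole group $\cE$ has a reduction in which $\Gamma\subset R(\kk)$ for a reductive algebraic subgroup $R\subset G$, possibly disconnected, which embeds in $\GL(\gr W)\times\Aut F$. For this reduction there is a ring isomorphism
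\[H^\bullet(\Gamma;C^\bullet_{CE}(\fn))\cong\bigoplus_{p,q}H^p(\Gamma;H^q_{CE}(\fn)).\]
\end{prop}

\begin{proof}
Regard $G$ as an affine group scheme. It is the limit of its images $G_j$ in the algebraic groups $\Aut(L/L_{>j})\times\Aut F$, and $G_{j+1}\to G_j$ is surjective with unipotent kernel. By Mostow's theorem \cite{Mo}, a linear algebraic group in characteristic zero is the semidirect product of its unipotent radical and a reductive subgroup. Write $G_1=U\rtimes R$ in this way. Applying the theorem successively to the preimages of $R$ in $G_2,G_3,\dots$, we lift $R$ to $G$.

Filter $W$ by $W_0=0$ and $W_{i+1}/W_i=(W/W_i)^U$. This filtration is stable under $G$, hence under $F$ and $\cE$. The group $U$ acts trivially on $\gr W$ and on $F$, and $\gr W\cong W$ as $R$-modules. So $R$ maps isomorphically onto the image of $G$ in $\GL(\gr W)\times\Aut F$. This image contains $\Gamma$ by Lemma \ref{image}.

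The complex $C=C^\bullet_{CE}(\fn)$ is a union of algebraic representations of $R$, so it is semisimple. Choose an equivariant map $i:H(C)\to C$ selecting cocycles. It induces an isomorphism on hypercohomology. By semisimplicity the maps $x\otimes y\mapsto i(x)i(y)$ and $x\otimes y\mapsto i(xy)$ are equivariantly chain homotopic, so this isomorphism is multiplicative.
\end{proof}

We call this a \textbf{Levi reduction}.

\begin{rem}\label{two}
In the pointed case over $\RR$, let $m$ be the transpose of $\delta$. The two situations of \cite{KMT} give reductions with the trivial filtration.
\begin{enumerate}
\item If $\cS$ acts trivially on $W$, then $\Gamma=1$.
\item If $X$ is formal and $m$ is the cup product, then the image $\Gamma$ of $\cS$ in $\GL(W)$ acts linearly on $(L,\delta)$.
\end{enumerate}
For the trivial filtration, minus the transpose identifies $H^0(\fn)$ with the Lie algebra $\QDer^+(H,m)$ of \cite[Section 3]{KMT}. Thus there is a surjection of dg Lie algebras $\fn\to\QDer^+(H,m)$.
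\end{rem}

\section{Construction of characteristic classes of fibrations}

We fix a subgroup $\cS\subset\cE$ and a reduction for it.

\subsection{Models of a family}

\begin{defi}
A \textbf{family} is a map $E\to K$ with a fiberwise action of $F$ such that, for each simplex $\sigma:\Delta^n\to K$, the inclusions into $\sigma^*E$ of the fibers over the vertices are isomorphisms on $H_\bullet(-;\kk)$. A \textbf{marking} assigns to each vertex $b$ a coset $Pu_b$, where $u_b:H_\bullet(E_b)\to W$ is induced by some Chen connection with differential $\delta$. The cosets are required to be parallel along edges.
\end{defi}

\begin{defi}
A \textbf{model} of a marked family is a pair $(\alpha,\omega)$ with $\alpha\in\Omega(K)\hot\fn$, such that $(\delta+\alpha,\omega)$ is a connection over $(\Omega(K),\Omega(E))$ and $\bar\omega|_{E_b}$ induces an element of $Pu_b$ for every vertex $b$.
\end{defi}

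Thus $\alpha$ is a Maurer--Cartan element of $\Omega(K)\hot\fn$. Its component $\alpha^{(r)}$ of form degree $r$ has values in $\fn^{1-r}$, and $\alpha^{(0)}=0$. The \textbf{gauge group}
\[\mathcal G(E/K):=\exp\bigl((\Omega(K)\hot\fn)\ltimes(\Omega(E)\hot L)^F\bigr)^0\]
acts on the set of models.

\begin{lem}\label{transitive}
Suppose that $K$ is finite and that there is a model of the form $(0,\omega')$. Then $\mathcal G(E/K)$ acts transitively on the set of models.
\end{lem}

\begin{proof}
Put $\Omega=\Omega(K)$, $A=\Omega(E)$ and $\iota=\bar\omega'$. The cocycle $\iota$ satisfies the hypothesis of Lemma \ref{transfer}. For a simplex this follows from the definition of a family, and for finite $K$ it follows by Mayer--Vietoris.

Let $(\alpha,\omega)$ be a model and $a=\bar\alpha\in\Omega\otimes\fp_0$. Then $(d+a)^2=0$ and $(d+a)\bar\omega=0$. Evaluation on $\iota$ is a chain map
\[(\Omega\otimes\End_FW,\ d+a)\longrightarrow((A[1]\otimes W)^F,\ d+a),\]
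where $a$ acts by composition on the left. It is a quasi-isomorphism, because $W$ has a finite $F$-stable filtration on whose quotients $\fp_0$ acts by zero. Hence there are $g$ and $u$ of degree $0$ with
\[\bar\omega=g(\iota)+(d+a)u,\qquad dg+ag=0.\]
The $0$-form part $g^{(0)}$ has values in $P$ at the vertices, by the condition on markings. It satisfies $dg^{(0)}=-a^{(1)}g^{(0)}$, and $a^{(1)}$ has values in the Lie algebra of $P$. So $g^{(0)}$ has values in $P$ on every simplex. The other components of $g$ have values in endomorphisms of negative degree. Therefore $g-1$, and hence $\log g$, lies in $\Omega\otimes\fp_0$.

Applying $e^u$ and then $g^{-1}$ to $(\delta+\alpha,\omega)$ gives a connection congruent to $(0,\iota)$ modulo $\fg_1$. By Lemma \ref{transfer} we get
\[(\delta+\alpha,\omega)=e^{(\xi,v)}\cdot(\delta,\omega'),\qquad \xi\in\Omega\hot\fp,\quad v\in(A\hot L)^F.\]
The $0$-form part of the first component reads $\delta=e^{\ad\xi^{(0)}}\delta$. Since $\ad\xi^{(0)}$ is pronilpotent, $[\xi^{(0)},\delta]=0$. The other components of $\xi$ have values in $\fd^{<0}$. So $\xi\in\Omega\hot\fn$.
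\end{proof}

\begin{lem}\label{extend}
For a marked family $E\to\Delta^n$, every model over $\partial\Delta^n$ extends to a model over $\Delta^n$.
\end{lem}

\begin{proof}
Let $b$ be a vertex. By Lemma \ref{chen}, the isomorphism $H_\bullet(E)\cong H_\bullet(E_b)\to W$ given by $u_b$ is induced by a Chen connection on $E$. By the same lemma applied to $E_b$, we may assume that its differential is $\delta$. This gives a model $(0,\omega')$ over $\Delta^n$, and settles the case $n=0$. For $n>0$, Lemma \ref{transitive} writes the given model as $e^\zeta\cdot(0,\omega')$ over $\partial\Delta^n$. Extend the forms in $\zeta$ to $\Delta^n$ and $E$, average over $F$, and use the same formula.
\end{proof}

\subsection{Construction}
Let $\cA_\cS\subset\cA$ be the union of the components in $\cS$, and let $\cA'$ be the kernel of $\cA_\cS\to\Gamma$. It commutes with $F$ and acts on $W$ through $P$. For a principal $\cA_\cS$-bundle $\cP\to B$, put
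\[E=\cP\times_{\cA_\cS}X,\qquad B'=\cP/\cA',\qquad E'=\cP\times_{\cA'}Y.\]
Then $B'\to B$ is a principal $\Gamma$-covering and $E'\to B'$ is a family. A vertex of $\cP$ identifies a fiber of $E'$ with $Y$, and these identifications define a marking.

An element $\gamma\in\Gamma$, represented by a vertex $f$ of $\cA_\cS$, acts on $E'$ by $[x,y]\mapsto[xf^{-1},fy]$. Thus $F\rtimes\Gamma$ acts on both $E'$ and $(L,\delta)$. We have $Pu_{\gamma b}\gamma_*=P\bar\gamma u_b$, so $\Gamma$ acts on models. We call a model \textbf{equivariant} if it is fixed, that is, if $\gamma^*\alpha=\gamma\alpha\gamma^{-1}$ and $\gamma^*\omega=\gamma\omega$ for all $\gamma$.

The action on $B'$ is free. So we can apply Lemma \ref{extend} to one nondegenerate simplex in each orbit, by induction on the dimension, and translate the result. This shows that
\begin{equation}\label{ext}
\text{\emph{an equivariant model over a $\Gamma$-stable subcomplex extends to $B'$.}}
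\end{equation}
In particular an equivariant model exists. It gives a $\Gamma$-equivariant dg algebra map $\alpha:C^\bullet_{CE}(\fn)\to\Omega(B')$, and hence a ring homomorphism
\[\chi_E:H^\bullet(\Gamma;C^\bullet_{CE}(\fn))\longrightarrow H^\bullet(\Gamma;\Omega(B'))\cong H^\bullet(B;\kk).\]
An invariant cocycle $c$ is sent to the class of the form $c(\alpha)\in\Omega(B')^\Gamma=\Omega(B)$.

By \eqref{ext}, any two equivariant models are the ends of one over $B'\times\Delta^1$. So $\chi_E$ does not depend on the model. Models pull back along maps of families which preserve the markings. Hence $\chi_E$ is natural, and it can be computed on any fiber homotopy equivalent fibration. Finally, a rational model is also a real model. Together with Proposition \ref{levi} and \eqref{finite}, this proves the following.

\begin{thm}\label{CW}
For every reduction, $\chi_E$ is independent of the model and is the pullback of the homomorphism for the universal bundle over $B\cA_\cS$. If $(\delta,\omega_Y)$ and the reduction are defined over $\QQ$, the real homomorphism extends the rational one. In particular, a Levi reduction gives a ring homomorphism
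\[\chi:\bigoplus_{p,q}H^p(\Gamma;H^q_{CE}(\fn))\longrightarrow H^\bullet(B\aut X;\kk),\]
and so gives characteristic classes of all fibrations with fiber $X$.
\end{thm}

\subsection{Smooth bundles}
Let $\kk=\RR$ and $F=1$, and let $p:E\to B$ be a smooth bundle with closed fiber and monodromy in $\cS$. In this subsection forms are ordinary smooth forms. Let $\cW$ be the flat bundle of homology groups of the fibers. We form the flat bundles $L(\cW)$ and $\fd(\cW)$.

Choose a fiberwise metric and a horizontal distribution. Forms on $E$ are then bigraded, and $d=d_0+d_1+d_2$, where $d_i$ raises the horizontal degree by $i$. The harmonic forms along the fibers have constant rank. So Hodge theory gives a harmonic projection $\varpi$ and a homotopy $h$, smooth in the base, with
\begin{equation}\label{hodge}
d_0h+hd_0=1-\varpi,\qquad h^2=\varpi h=\varpi d_0=0.
\end{equation}
In the pointed case, take the distribution tangent to the section $s$, and replace $h$ and $\varpi$ by their composites with $1-p^*s^*$. Then \eqref{hodge} holds on the kernel of $s^*$.

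Let $\iota$ be the fiberwise harmonic $\cW$-valued form of horizontal degree $0$ which represents the identity. The map $\theta\mapsto\theta(\iota)$ identifies $\fd(\cW)$-valued forms on $B$ with $L(\cW)$-valued forms in the image of $\varpi$. Give weight $r+j$ to forms of horizontal degree $r$ with values in $\fd_j$ or $L_{j+1}$. Starting from $\omega_0=\iota$ and $\omega_{-1}=0$, define terms of weight $n\ge1$ by
\begin{gather*}
\Psi_n=d_1\omega_{n-1}+d_2\omega_{n-2}+\sum_{0<i<n}\theta_i(\omega_{n-i})+\frac12\sum_{i+j=n-1}[\omega_i,\omega_j],\\
\omega_n=-h\Psi_n,\qquad \theta_n(\iota)=-\varpi\Psi_n.
\end{gather*}

\begin{lem}
For $\theta=\sum_{n\ge1}\theta_n$ and $\omega=\sum_{n\ge0}\omega_n$, the forms $\Theta=d\theta+\frac12[\theta,\theta]$ and $\Phi=d\omega+\theta(\omega)+\frac12[\omega,\omega]$ vanish.
\end{lem}

\begin{proof}
They vanish in weight $0$. Suppose they vanish in weights less than $n$. The Bianchi identity $d\Phi+\theta(\Phi)+[\omega,\Phi]=\Theta(\omega)$ gives $d_0\Phi_n=\Theta_n(\iota)$. Applying $\varpi$, we get $\Theta_n=0$ and $d_0\Phi_n=0$. On the other hand,
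\[\Phi_n=d_0\omega_n+\theta_n(\iota)+\Psi_n=hd_0\Psi_n\]
is killed by $h$ and $\varpi$. So $\Phi_n=0$ by \eqref{hodge}.
\end{proof}

On a fiber we obtain the Chen connection $(\delta_b,\omega|_{E_b})$ of the metric, where $\delta_b=\theta^{(0)}(b)$. The linear part of $\theta^{(1)}$ corresponds to $-\varpi d_1\iota$. It vanishes, because $\varpi d_1$ is the Gauss--Manin connection and the identity is parallel.

A \textbf{frame} at $b\in B'$ is an isomorphism $g_b:(L(\cW_b),\delta_b)\to(L,\delta)$ with $\bar g_b\in Pu_b$. Frames exist by Lemma \ref{chen}, and they form an $N$-torsor. The $1$-form part of $\Theta=0$ says that $\delta_b$ is parallel for $d+\theta^{(1)}$. So radial parallel transport gives smooth local frames, where smooth means smooth modulo each $L_{>j}$.

The smooth frames with $g_{\gamma b}=\gamma g_b$ thus form a torsor on $B$ under the sheaf of sections of $B'\times_\Gamma N$. This sheaf is the limit of a tower of extensions by sheaves of sections of vector bundles. These have vanishing $H^1$, so the torsor has a global section $g$. Define $\alpha$ by
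\begin{equation}\label{alpha}
d+\delta+\alpha=g\circ(d+\theta)\circ g^{-1}.
\end{equation}
Then $\alpha^{(0)}=0$, and flatness gives $[\delta,\alpha^{(1)}]=0$. The linear part of $\alpha^{(1)}$ is $-d\bar g\,\bar g^{-1}$, which has values in $\fp_0^0$. Hence $\alpha$ has values in $\fn$, and $(\alpha,g\omega)$ restricts to an equivariant model on the smooth singular complexes. We have proved:

\begin{thm}\label{smooth}
For a smooth bundle with closed fiber, $\chi_E$ is induced by the smooth flat connection \eqref{alpha}. In particular, for a $\Gamma$-invariant cocycle $c$, the closed form $c(\alpha)$ on $B$ represents $\chi_E(c)$, whatever the metric, the distribution and the frame.
\end{thm}

\subsection{Relation to the construction using the moduli space}
In \cite[Section 4]{KMT}, $Q(m)$ is the space of homotopy classes of Chen connections on the fiber with differential $\delta$ which induce the identity. It is a torsor under $\exp\QDer^+(H,m)$, with Maurer--Cartan form $\eta$. The class of an invariant cocycle $c$ is obtained by pulling back $c(\eta)$ along a smooth $\cS$-equivariant map $\tilde B\to Q(m)$, where $\tilde B$ is the monodromy covering. Since $Q(m)$ is the limit of a tower of affine bundles, any two such maps are equivariantly homotopic.

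\begin{thm}\label{compare}
In both cases of Remark \ref{two}, consider the composite
\[H^\bullet\bigl(C^\bullet_{CE}(\QDer^+(H,m))^\Gamma\bigr)\to H^\bullet(\Gamma;C^\bullet_{CE}(\fn))\xrightarrow{\chi_E}H^\bullet(B;\RR).\]
It is defined without a splitting hypothesis, and it is an invariant of the pointed fibration. Under the hypotheses of \cite[Theorems 4.2 and 4.4]{KMT}, it equals the homomorphism constructed there.
\end{thm}

\begin{proof}
Only the last claim remains. Take a smooth equivariant model $(\alpha,\omega)$. Its restrictions $\omega_b$ to the fibers define an equivariant map $b\mapsto[\omega_b]$ to $Q(m)$. Along a path, trivialize the bundle, write $\alpha=a(t)\,dt$, and solve $\dot v=-av$, $v(0)=1$ in $N$. Then $(\delta,v^{-1}\omega)$ is a connection on the product of $[0,1]$ with the fiber. Its transpose is a $C_\infty$-homotopy, with the $dt$-component as the homotopy operator. So $[\omega_{b(t)}]=v(t)[\omega_{b(0)}]$. Under minus the transpose, $\eta$ therefore pulls back to the class of $-\dot vv^{-1}dt=a\,dt$. This is the image of $\alpha$ under $\fn\to H^0(\fn)$.
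\end{proof}

\section{The universal fibration for a virtually nilpotent fiber}

In this section $\kk=\QQ$, the space $X$ has the homotopy type of a finite complex, and $Y$ is nilpotent. If some finite covering of $X$ is nilpotent, such a $Y$ exists: intersect all subgroups of $\pi_1X$ of the same index.

\subsection{Rationalization of self-equivalences}
Let $Y\to Y_\QQ$ be an equivariant rationalization. We write $\cE^F(-)$ for the group of homotopy classes of equivariant self-equivalences, after making the action free.

\begin{prop}\label{arith}
\leavevmode
\begin{enumerate}
\item The map $\Map^F(Y,Y)\to\Map^F(Y,Y_\QQ)$ is finite-to-one on $\pi_0$, and the target has countably many components. On $\pi_j$ at the identity, $j\ge1$, it is the rationalization of a finitely generated abelian group.
\item Let $D$ be a finitely generated group and $D\to\cE^F(Y_\QQ)$ a homomorphism. If $D$ preserves a lattice in $H_\bullet(Y;\QQ)$, then a subgroup of finite index in $D$ maps into the image of $\cE^F(Y)$.
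\end{enumerate}
\end{prop}

\begin{proof}
Refine the Postnikov tower of $Y$ by the lower central series of the actions of $\pi_1Y$. This gives a natural tower of free $F$-spaces $Y_i$ of finite type, with $Y_0=EF$, whose rationalization is the tower of $Y_\QQ$. Each $Y_i$ is the homotopy fiber of an $F$-map $Y_{i-1}\to K(\Pi,n+1)$, given by a class $\kappa\in H^{n+1}(Y_{i-1}/F;\Pi)$. Here $n$ and $\Pi$ depend on $i$. By the relative Hurewicz theorem, $\Pi=H_{n+1}(Y_{i-1},Y;\ZZ)$. It is a finitely generated $\ZZ F$-module.

(1) The space $\Map^F(Y,Y_i)$ is the homotopy fiber of a map from $\Map^F(Y,Y_{i-1})$ to a simplicial abelian group with homotopy groups $H^{n+1-j}(X;\Pi)$. By induction its components are nilpotent, have finitely generated homotopy groups, and are rationalized by the map to $\Map^F(Y,Y_{i,\QQ})$; compare \cite[Chapter II]{HMR}. The set of components over the component of a given $f$ is empty, or is a torsor under the cokernel of
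\[\pi_1(\Map^F(Y,Y_{i-1}),f)\to H^n(X;\Pi).\]
This cokernel is finitely generated, and its counterpart for $Y_{i,\QQ}$ is its rationalization. The claims about $\pi_0$ follow by induction. As $X$ is finite-dimensional, each homotopy group or set stabilizes for large $i$.

(2) We may assume that $D$ is free. Its subgroups of finite index are again free and finitely generated. We use the following observation. If $D$ preserves a lattice $\Lambda\subset V$ and $c:D\to V$ is a crossed homomorphism, then $c$ has values in $\frac1r\Lambda$ for some $r$, as one checks on generators. Hence $c^{-1}(\Lambda)$ is a subgroup of finite index. The same bound on denominators shows that an extension of representations preserving lattices preserves a lattice. Subrepresentations and quotients clearly do so too.

Obstruction theory gives an exact sequence
\begin{equation}\label{exact}
H^n(Y_{i-1}/F;\Pi)\to\cE^F(Y_i)\to\bigl(\cE^F(Y_{i-1})\times\Aut_F\Pi\bigr)_\kappa\to1,
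\end{equation}
and a compatible one for the rationalizations (compare \cite[\S10]{Su} and \cite{DDK}). The subscript denotes the stabilizer. Indeed, a pair lifts exactly when it fixes $\kappa$, and a map over $Y_{i-1}$ inducing the identity on $\Pi$ is homotopic to a fiberwise translation. Conjugation acts on the translations through the natural action on $H^n$.

We show by induction that $\rho_i:D\to\cE^F(Y_{i,\QQ})$ lifts to $\cE^F(Y_i)$ on a subgroup of finite index. Suppose that $\rho_{i-1}$ has been lifted. We shrink $D$ to subgroups of finite index several times.

The exact sequence $H_{n+1}(Y_{i-1};\QQ)\to\Pi_\QQ\to H_n(Y;\QQ)$ shows that $D$ preserves a lattice in $\Pi_\QQ$. After shrinking, it preserves $\Pi/T$, where $T$ is the torsion subgroup. The image of $\Aut_F\Pi$ in $\Aut_F(\Pi/T)$ has finite index, because $\operatorname{Ext}^1_{\ZZ F}(\Pi/T,T)$ is finite. After shrinking, the action therefore lifts to $\Pi$, as $D$ is free. The orbit of $\kappa$ is finite, since $\kappa$ is fixed modulo torsion. After shrinking again, \eqref{exact} gives a lift $\lambda:D\to\cE^F(Y_i)$ of the actions on $Y_{i-1}$ and $\Pi$.

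Now $\gamma\mapsto\rho_i(\gamma)\lambda(\gamma)_\QQ^{-1}$ is a crossed homomorphism into the group of rational translations. As $D$ is free, it lifts to a crossed homomorphism into $H^n(Y_{i-1}/F;\Pi_\QQ)$. By the observation, its values on a subgroup of finite index come from integral classes. On this subgroup $\rho_i$ has values in the image of $\cE^F(Y_i)$, and so lifts.

Finally, if $Y_i$ is a Postnikov section beyond the dimension of $X$, then $\cE^F(Y)\cong\cE^F(Y_i)$ and $\cE^F(Y_\QQ)\cong\cE^F(Y_{i,\QQ})$.
\end{proof}

\subsection{Maurer--Cartan spaces}
For a commutative dg algebra $C$, put $\langle C\rangle=\Hom(C,\Omega(\Delta^\bullet))$. We write $\MC(\fn)=\langle C^\bullet_{CE}(\fn)\rangle$, and similarly $\MC(L)$ for $(L,\delta)$. We use three known facts.
\begin{enumerate}
\item[(a)] If $C\to\Omega(Y)$ is a Sullivan model of a nilpotent space of finite type, then $Y\to\langle C\rangle$ is a rationalization \cite{BG}.
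\item[(b)] If a Sullivan algebra $C$ has a minimal model of finite type, then $\langle C\rangle$ is nilpotent and $C\to\Omega(\langle C\rangle)$ is a quasi-isomorphism \cite{BG}.
\item[(c)] There are isomorphisms $\pi_{j+1}\MC(\fn)\cong H^{-j}(\fn)$ for $j\ge0$. For $j=0$ the product is given by the Campbell--Hausdorff formula, and $\xi$ corresponds, up to orientation, to the loop $-\xi\,dt$ \cite{Be}.
\end{enumerate}

The form $\omega_Y$ is an $F$-map $Y\to\MC(L)$. Keeping $H_0(Y)$ in $W$ amounts to adding a disjoint base point, as in \cite{LM}. The next lemma removes it.

\begin{lem}\label{Z}
There is a $G$-stable component $Z\subset\MC(L)$ such that $\omega_Y:Y\to Z$ is a rationalization. Every Chen connection on $Y$ with differential $\delta$ maps $Y$ into $Z$, and $G$ acts on $H_\bullet(Z;\QQ)=W$ by linear parts.
\end{lem}

\begin{proof}
The $\ZZ$-graded algebra $C=C^\bullet_{CE}(L)$ is built by attaching free generators in order of word length. So it is cofibrant among $\ZZ$-graded commutative dg algebras \cite{Hi}. Filter it by total word length. The associated graded is the Chevalley--Eilenberg complex of a free Lie algebra. Hence the space of cocycles $\QQ\oplus W^*[-1]$ maps isomorphically to $H(C)$. In the pointed case $C\to\Omega(Y)$ is therefore a Sullivan model, and we take $Z=\MC(L)$.

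In the unpointed case, the augmentation and $\omega_Y$ give a quasi-isomorphism $C\to\QQ\times\Omega(Y)$. The generator $e$ dual to $H_0(Y)$ maps to $(0,1)$. Adjoin generators $s,r$ of degrees $0,-1$ with $ds=0$ and $dr=se-1$. The resulting cofibrant algebra $C'$ is quasi-isomorphic to $C[e^{-1}]$. So $s\mapsto1$, $r\mapsto0$ defines a quasi-isomorphism $C'\to\Omega(Y)$. Thus $C'$ is homotopy equivalent to a Sullivan model, compatibly with the maps to $\Omega(Y)$. By (a), $Y\to Z:=\langle C'\rangle$ is a rationalization.

The space $Z$ is the part of $\MC(L)$ where the locally constant function $e$ is nonzero. This condition is preserved by $G$ and holds for every Chen connection. The last claim holds because the cohomology of $Z$ is represented by the generators $W^*[-1]$.
\end{proof}

\subsection{The isomorphism theorem}

\begin{prop}\label{cover}
Take a reduction for a group $\cS$ which contains every element of $\cE$ acting trivially on $F$ and through $P$ on $W$. Let $(\alpha,\omega)$ be an equivariant model for the universal bundle $\cP\to B\cA_\cS$. Then:
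\begin{enumerate}
\item the map $\alpha:B'\to\MC(\fn)$ induces a homomorphism $\pi_0\cA'\to\exp H^0(\fn)$ with finite kernel, and every element of the target has a positive power in the image;
\item $C^\bullet_{CE}(\fn)\to\Omega(B')$ is a quasi-isomorphism, and each $H^q_{CE}(\fn)$ is finite-dimensional.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cQ_n$ be the set of models of the product family $\Delta^n\times Y$, marked by the identity. By Lemma \ref{extend}, $\cQ$ is a contractible Kan complex. Consider the projection $\cQ\to\MC(\fn)$ which forgets $\omega$.

The simplicial gauge group is transitive on each $\cQ_n$ by Lemma \ref{transitive}. It is also transitive on each $\MC(\fn)_n$. This follows by induction along a central filtration of $\fn$, since $H^1(\Omega(\Delta^n)\otimes V)=0$ for a complex $V$ in degrees $\le0$. So the projection is a map of coset spaces of a simplicial group, and is a Kan fibration. Its fiber $Q$ over the unique vertex is the union of those components of $\Map^F(Y,Z)$ which induce elements of $P$ on homology.

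By \eqref{ext}, we may change the model by a homotopy so that it restricts to $\omega_Y$ on one fiber. The pullback of $E'$ to $\cP$ is a product. So the model defines a map $\cP\to\cQ$ covering $\alpha$, which on fibers is
\[\cA'\to Q,\qquad f\mapsto\omega_Y\circ f.\]
Both total spaces are contractible. Hence $\pi_{j+1}(\alpha)$ is identified with the map induced on $\pi_j$ by $\cA'\to Q$. By the hypothesis on $\cS$, the group $\cA'$ consists of all equivariant self-equivalences of $Y$ which act through $P$. Lemma \ref{Z} and Proposition \ref{arith}(1) now show that $\pi_1(\alpha)$ has finite kernel and that $\pi_{j+1}(\alpha)$ is a rationalization for $j\ge1$.

Let $\xi\in\fn^0$. The loop $-\xi\,dt$ lifts to the path $(-\xi\,dt,\,e^{t\xi}\omega_Y)$, so it corresponds to $[e^\xi\omega_Y]\in\pi_0Q$. The $F$-automorphism $e^\xi$ of $Z$ is unipotent on homology, so it preserves a lattice. By Proposition \ref{arith}(2), we have $e^{r\xi}\omega_Y\simeq\omega_Y\circ f$ for some $r\geq1$ and some equivariant self-equivalence $f$. Then $f$ acts through $P$, so $f\in\cA'$. This proves (1).

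All homotopy groups of $\MC(\fn)$ are countable, by Proposition \ref{arith}(1). Each $H^{-j}(\fn)$ is the full dual of a rational vector space, so it is finite-dimensional by (c). Thus the Sullivan algebra $C^\bullet_{CE}(\fn)$ has a minimal model of finite type. By (b), it remains to show that $\alpha$ is a rational homology equivalence.

It is one on universal coverings. By (1), the image of $\pi_1(\alpha)$ is a nilpotent group with rationalization $\pi_1\MC(\fn)$, and the kernel is finite. So $\pi_1(\alpha)$ induces an isomorphism on group homology with coefficients in $\QQ$, hence with coefficients in any nilpotent rational module. The homology groups of the universal covering of the nilpotent space $\MC(\fn)$ are such modules. Comparing the Cartan--Leray spectral sequences proves (2).
\end{proof}

\begin{thm}\label{iso}
Let $X$ be a connected finite complex and $Y\to X$ a finite characteristic covering with $Y$ nilpotent. For a Levi reduction, $\Gamma$ is an arithmetic subgroup of $R$, each $H^q_{CE}(\fn)$ is a finite-dimensional algebraic representation of $R$, and
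\[\chi:\bigoplus_{p,q}H^p\bigl(\Gamma;H^q_{CE}(\fn)\bigr)\longrightarrow H^\bullet(B\aut X;\QQ)\]
is an isomorphism of graded rings.
\end{thm}

\begin{proof}
By Proposition \ref{cover}, $\chi$ is induced on hypercohomology by an equivariant quasi-isomorphism. It remains to prove arithmeticity. The integral homology of $Y$ gives a lattice in $\gr W$. Its stabilizer $R(\ZZ)\subset R(\QQ)$ is an arithmetic group containing $\Gamma$, and it is finitely generated \cite{BH}. Let $D\subset R(\ZZ)$ be the subgroup of finite index acting trivially on $F$. It acts on $Z$ by $F$-maps, and it preserves a lattice in $W\cong\gr W$. By Proposition \ref{arith}(2), the elements of a subgroup of finite index in $D$ act on $W$ as equivariant self-equivalences of $Y$ do. This subgroup lies in $\Gamma$.
\end{proof}

\section{Examples for non-simply-connected fibers}

\subsection{A nilmanifold}
One might hope to delete formality from \cite[Theorem 4.4]{KMT} and keep the Lie algebra $\QDer^+(H,m)$. Every $\cS$-invariant cocycle would then give a characteristic class of bundles with monodromy in $\cS$, extending its class for homologically trivial bundles. We show that this is impossible.

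Let $X$ be the pointed $4$-dimensional nilmanifold with fundamental group
\[\pi=\langle x,y,z,w;\ [x,y]=z,\ z\text{ and }w\text{ central}\rangle.\]
Every automorphism of $\pi$ is induced by a pointed diffeomorphism. Those which are trivial on $H_1$ have the form $g\mapsto gz^{\lambda(g)}$ with $\lambda\in\Hom(\pi,\ZZ)$. In the complex of invariant forms \cite{No}, such an automorphism changes $[x^*z^*]$ by $\lambda(w)[x^*w^*]$. If $\lambda(w)=0$, it is inner. So the group $\mathcal I$ of homologically trivial automorphisms is the group $\ZZ^2$ of inner automorphisms.

Choose $m$ rational. By the pointed case of Proposition \ref{cover}(1) and Theorem \ref{compare}, we have $\QDer^+(H,m)\cong\mathcal I\otimes\RR$. Moreover, the classes of degree $1$, evaluated on mapping tori, give all homomorphisms $\mathcal I\to\RR$.

Let $\cS$ be generated by $\mathcal I$ and the automorphisms $a:x\mapsto xw$ and $b:w\mapsto wz$, which fix the other generators. It centralizes $\mathcal I$, so all cochains are $\cS$-invariant. But the commutator $(ab)^{-1}ba$ is the nontrivial element $x\mapsto xz$ of $\mathcal I$. Its mapping torus bounds a bundle with monodromy in $\cS$ over a torus with one hole. Hence a class which is nonzero on this mapping torus does not extend.

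\subsection{A solvmanifold}
Let $T\in\mathrm{SL}_3(\ZZ)$ have characteristic polynomial $t^3-5t^2+6t-1$. This polynomial is irreducible and has three positive roots. Let $X$ be the mapping torus of $T$ on the $3$-torus, and $\pi=\ZZ^3\rtimes_T\ZZ$ its fundamental group.

\begin{thm}
For this closed solvmanifold $X$ and every finite characteristic covering $Y\to X$, the homomorphism $\chi$ of Theorem \ref{CW} is neither injective nor surjective.
\end{thm}

\begin{proof}
The center of $\pi$ is trivial, so $B\aut X\simeq B\Out\pi$. The subgroup $\ZZ^3$ is characteristic. The matrices $T$ and $T^{-1}$ have different traces, so every automorphism is trivial on $\pi/\ZZ^3$. Thus $\Out\pi$ maps onto $C(T)/\langle T\rangle$, where $C(T)$ is the centralizer of $T$ in $\GL_3(\ZZ)$. The kernel is a quotient of the finite group $\ZZ^3/(T-1)\ZZ^3$. By Dirichlet's unit theorem, $C(T)$ is abelian of rank $2$. Hence $B\aut X$ has the rational cohomology of a circle.

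The space $Y$ is the mapping torus of a positive power of $T$ on a covering torus. This power has no eigenvalue $1$ on $\QQ^3$ or on $\Lambda^2\QQ^3$. So $H^\bullet(Y;\QQ)$ is an exterior algebra on classes $x_1,x_3$ of degrees $1,3$. It has the same dimension as its subspace of $F$-invariants $H^\bullet(X;\QQ)$, so $F$ acts trivially on it. The algebra is free, so we can map it quasi-isomorphically to the invariant forms. By Lemma \ref{chen} we may therefore assume that $\delta$ is the transpose of the cup product. Each graded piece of $W$ has dimension at most $1$. Hence $P=1$, the group $\Gamma$ is finite with linear parts acting by signs, and $\fn$ is the dg Lie algebra of $S^1\times S^3$.

Maps from $S^1\times S^3$ to its rationalization $K(\QQ,1)\times K(\QQ,3)$ are determined up to homotopy by their effect on cohomology. So the space $Q$ in the proof of Proposition \ref{cover}, for the fiber $S^1\times S^3$, is connected. It follows that $H^0(\fn)=0$ and $H^1_{CE}(\fn)=0$. As $\Gamma$ is finite, the source of $\chi$ vanishes in degree $1$. So $\chi$ is not surjective.

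Let $c$ be the functional on $\fn^{-1}$ which reads off the component $H_0(Y)\to H_1(Y)$ of the linear part. It vanishes on boundaries, and on brackets because $\fp_0^0=0$. So it is a cocycle of degree $2$, and $c^2$ is $\Gamma$-invariant. The transpose $\xi$ of the derivation $\partial/\partial x_1$ satisfies $[\delta,\xi]=[\xi,\xi]=0$ and $c(\xi)\ne0$. Restricting to $C^\bullet_{CE}(\QQ\xi)=\QQ[c]$, we see that $c^2$ is nonzero in $H^4_{CE}(\fn)^\Gamma$. Since $H^4(B\aut X;\QQ)=0$, the map $\chi$ is not injective.
\end{proof}

\end{document}
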